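# Self-contact in ropelength-critical links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durumeric proved that the thickness of a local minimizer of ropelength in ℝ³ is realized by at least one doubly critical chord. We show that, in every dimension and with no regularity hypothesis, each non-circular component of a ropelength-critical link carries a nonzero contact force. For local minimizers, every arc of total curvature 5π contains a contact point. Hence the number of well-separated contact points is at least linear in the total curvature. We also prove that a definite fraction of a nontrivial critical knot has less than maximal curvature. The main tool is the balance criterion of Cantarella, Fu, Kusner and Sullivan, which we prove without their hypothesis of regulated kinks.

## 1. Introduction

### Definitions

A *link* K ⊂ ℝⁿ, n ≥ 2, is a finite union of disjoint simple closed C^{1,1} curves. Let γ: M → K be its arclength parametrization, L its length, T = γ′ and k = γ″. The *thickness*, or normal injectivity radius, satisfies the thickness formula [LSDR, CKS, D1]

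$$\operatorname{Thi}(K)=\min\{\|k\|_\infty^{-1},\ \tfrac12\operatorname{DCSD}(K)\}.$$

Here DCSD is the least length of a *doubly critical* chord, that is, a chord normal to K at both ends. The *ropelength* is Rop = L/Thi. **We always normalize Thi(K) = 1.**

A *local minimizer* minimizes Rop among C¹-nearby links. We call K *critical* if, for every smooth vector field X on ℝⁿ, the links K_t = (id + tX)(K) satisfy

$$\limsup_{t\downarrow0}\ \frac{\operatorname{Rop}(K_t)-\operatorname{Rop}(K)}{t}\ \ge 0 .$$

Local minimizers are critical. So are the closed ropelength-critical links of [CFKS], as one sees by adding a multiple of the dilation field to X.

Let d be arc distance on M, with d = ∞ between different components. A *strut* is a pair (s,r) with d(s,r) ≥ π and |γ(s) − γ(r)| = 2. By Lemma 1 below, these are exactly the doubly critical chords of length 2.

A strut with d = π merely spans a unit semicircle contained in K. A strut with d > π is called a *contact*, and its ends are *contact points*. A component is *circular* if it is a round circle of radius 1.

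### Previous results

- Schuricht and von der Mosel [SvdM] showed that contact-free arcs of an ideal knot are straight, provided the curvature bound is nowhere active. Numerical work [ACPR] indicates that the bound often is active.
- Durumeric [D2, D3] proved that every local minimizer in ℝ³ has Thi = ½DCSD, that is, has at least one strut. His proof uses Sussmann's solution [Su] of the Markov–Dubins problem. It applies in every dimension where a similar classification holds, and Moser [Mo] later gave a classification in ℝⁿ.
- Cantarella, Fu, Kusner and Sullivan [CFKS] developed the first-order theory in ℝ³. They obtained a balance equation with a scalar kink tension, classified strut-free critical arcs, and obtained a strut on closed critical curves. These results assume *regulated kinks*, an extra smoothness condition near points of maximal curvature. They conjectured that this condition always holds.

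### New results

**Theorem A.** Let K ⊂ ℝⁿ be critical. Every non-circular component carries a nonzero contact force (the measure F of Theorem D) and contains at least two contact points. In particular, Thi(K) = ½DCSD(K).

**Theorem B.** Let K ⊂ ℝⁿ be a local minimizer. An open arc without contact points, in a non-circular component, is one of the following:

1. a unit circular arc, a segment and a unit circular arc, in this order, where any piece may be absent and each circular piece has length at most π;
2. a smooth arc of curvature 1 and nonzero torsion, lying in a 3-dimensional affine subspace, of length less than 5π.

Hence **every open arc of K of total curvature at least 5π contains a contact point.**

Let m(K) be the largest number of contact points at pairwise arc distance at least π. Such points are at least a rope diameter apart in space.

**Corollary.** A local minimizer without circular components satisfies

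$$m(K)>\frac1{7\pi}\int|k|\,ds .$$

If n = 3, its link type has stick number at most 24m(K), and its crossing number satisfies m(K) > √Cr(K)/17. So only finitely many link types have such a local minimizer with a given value of m.

The hard case in [D3] is that of constant maximal curvature. The next theorem shows that a nontrivial critical knot cannot even be close to this in the mean.

**Theorem C.** Let K ⊂ ℝⁿ be critical. If |k| = 1 almost everywhere, then every component is circular. Moreover, if L\* is the total length of the components of length at least 3π, then

$$\int(1-|k|^2)\,ds\ \ge\ L^*/200 .$$

A nontrivial knot in ℝ³ has L ≥ 4π by the Fáry–Milnor theorem, so in that case L\* = L.

All three theorems rest on the following one. For a strut, put u(s,r) = (γ(r) − γ(s))/2. We write ‖μ‖ for the total mass of a measure μ.

**Theorem D.** Let K ⊂ ℝⁿ be critical. There are a finite symmetric measure μ ≥ 0 on the set of contacts and a Lipschitz function φ ≥ 0 on M with the following properties.

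1. The field λ = φk has a Lipschitz representative, and |λ| = φ. On the open set {φ > 0}, the curve is locally C^{2,1} and |k| = 1.
2. The field V = (1 − 2φ)T − λ′ has bounded variation, and
$$V\cdot T=1-\varphi,\qquad V'=F,\qquad\text{where }\ F(A)=\int_{\{s\in A\}}u(s,r)\,d\mu(s,r).$$
3. L = ‖μ‖ + ∫φ ds.

This is the balance equation of [CFKS], now with no regularity hypothesis. We do not prove their conjecture on regulated kinks; we show that the balance equation for closed links does not need it. We do not claim that the numerical constants above are sharp.

## 2. Elementary geometry

The following facts are standard.

**Lemma 1.** For any link with |k| ≤ 1:

(a) An arc of length ℓ ≤ π has chord at least 2 sin(ℓ/2). For ℓ = π, equality holds only for a unit semicircle.

(b) The ends of a doubly critical chord satisfy d ≥ π.

If Thi(K) = 1, then also:

(c) d(s,r) ≥ π implies |γ(s) − γ(r)| ≥ 2. Every strut is doubly critical.

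(d) If (s,r) is a contact and T is differentiable at s, then k(s)·u(s,r) ≤ ½.

(e) A non-circular component contains no unit circular arc of length greater than π.

*Proof.* We have T(s)·T(s′) ≥ cos(s − s′) for |s − s′| ≤ π. Projecting the chord onto the tangent at the midpoint gives the inequality in (a). In the equality case with ℓ = π, take the midpoint to be 0. Then T(±s) = cos s T(0) + sin s e_± for unit vectors e_± ⊥ T(0). The chord is 2T(0) + e₊ + e₋, so e₋ = −e₊ and the arc is a semicircle.

For (b), the chord of an arc of length ℓ < π has component at least sin ℓ > 0 along the initial tangent.

For (c), minimize the distance over the compact set {d ≥ π}. A minimum with d = π is at least 2 by (a). A minimum with d > π is doubly critical, so it is at least 2 as well. Thus contacts are local minima of the distance, and all other struts span semicircles.

For (d), the function ½|γ(·) − γ(r)|² has a local minimum at s, and its second derivative there is 1 − 2k·u.

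For (e), suppose a component contains such an arc. By (b) it has length at least 2π. If it is longer than 2π, the ends of a circular subarc of length π + ε violate (c). If its length is 2π, the complement of a semicircle is again a semicircle by (a), so the component is circular. ∎

## 3. Proof of Theorem D

### 3.1. Multipliers

This subsection follows the approach of [CFKS], including their use of the closure of the set of osculating circles.

Let 𝒮 be the compact set of struts. Let G ⊂ M × ℝⁿ be the closure of {(s,k(s)) : T is differentiable at s}, and let 𝒦 = {(s,N) ∈ G : |N| = 1}. On 𝒦 we have N ⊥ T(s). The compact set 𝒜 = 𝒮 ⊔ 𝒦 is nonempty because Thi(K) = 1.

For a smooth field X, with derivatives evaluated at γ(s), define a_X ∈ C(𝒜) by

$$a_X(s,r)=\tfrac12\,u(s,r)\cdot\big(X(\gamma(r))-X(\gamma(s))\big),$$

$$a_X(s,N)=2\,T\cdot DX\,T-N\cdot DX\,N-N\cdot D^2X(T,T).$$

**Lemma 2.** If α < min a_X, then Thi(K_t) ≥ 1 + αt for all small t > 0.

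*Proof.* Almost everywhere, the squared curvature of K_t equals

$$|k|^2+2t\big[k\cdot D^2X(T,T)+k\cdot DX\,k-2|k|^2\,T\cdot DX\,T\big]+O(t^2),$$

with a uniform error term. The bracket is continuous on G and equals −a_X on 𝒦. Outside any neighborhood of 𝒦 in G, the value |k| is bounded away from 1. So the curvature of K_t is at most (1 + αt)⁻¹ for small t.

Suppose that for some sequence t_j ↓ 0, the link K_{t_j} has a doubly critical pair (s_j,r_j) at distance less than 2(1 + αt_j). Lemma 1(b), rescaled, gives d(s_j,r_j) ≥ π − O(t_j). Then Lemma 1(a),(c) give |γ(s_j) − γ(r_j)| ≥ 2 − O(t_j²).

A subsequence of the pairs converges to a strut (s,r). Along it, the distance in K_{t_j} is at least 2 + 2t_j a_X(s,r) − o(t_j). This is a contradiction. ∎

The first variation of length is δL(X) = ∫T·DX T ds. Criticality and Lemma 2, applied to ±X, give

$$\min a_X\le \delta L(X)/L\le\max a_X .$$

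So a_X ↦ δL(X)/L is a well-defined linear functional dominated by the maximum. By the Hahn–Banach and Riesz theorems, there is a positive measure p on 𝒜, of mass L, such that δL(X) = ∫a_X dp for all X.

We may assume that p gives no mass to struts spanning semicircles. Indeed, let γ([s,s+π]) be a semicircle and put ξ = X∘γ. Along it, k′ = −T and cos t k(s+t) + sin t T(s+t) = u(s,s+π). Integration by parts gives

$$\tfrac12\int_0^\pi \sin t\ a_X\big(s+t,k(s+t)\big)\,dt=\tfrac12\int_0^\pi\sin t\,(2T\cdot\xi'-k\cdot\xi'')\,dt=a_X(s,s+\pi).$$

So the mass on these struts can be moved to 𝒦, using the probability density ½ sin t.

Let μ be the symmetrized restriction of p to the contacts, and let ν be the restriction of p to 𝒦. With F as in Theorem D, we obtain

$$\int T\cdot DX\,T\,ds+\int\big[N\cdot D^2X(T,T)+N\cdot DX\,N-2T\cdot DX\,T\big]d\nu+\int X\cdot dF=0. \tag{1}$$

### 3.2. Regularity

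A priori, ν may be singular, and it may charge many normals N over one point. We show that (1) rules out both. Let Φ and Λ be the projections to M of the measures ν and Nν. Then |Λ| ≤ Φ and T·Λ = 0.

Near a given point of K, choose Euclidean coordinates and a small cylinder in which K is a graph over an interval J of the x₁-axis, with T₁ ≥ ½. Write this graph as x₁ ↦ g(x₁) ∈ ℝⁿ. The test fields below vanish when x₁ is outside a compact subset of J. We tacitly multiply them by a cutoff in (x₂,…,xₙ) that equals 1 near the graph, so that they vanish near the rest of K.

**Step 1: Λ has a density of bounded variation.** Take X = f(x₁) with f ∈ C_c^∞(J,ℝⁿ). Then (1) gives

$$\Big|\int f''(\gamma_1)\cdot T_1^2\,d\Lambda\Big|\le C\|f'\|_\infty .$$

Every test function on J is such an f′ plus a fixed bump function times a constant vector. So the measure T₁²Λ, written in the coordinate x₁, has a finite measure as its derivative. Since T₁ is Lipschitz and bounded below, Λ = λ ds with λ of bounded variation.

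**Step 2: passage to C¹ fields.** The function DX T is Lipschitz on M, with derivative D²X(T,T) + DX k almost everywhere. Integrating by parts against λ turns (1) into

$$\int DX\,T\cdot(T\,ds-2T\,d\Phi-d\lambda)+\int N\cdot DX\,N\,d\nu-\int\lambda\cdot DX\,k\,ds+\int X\cdot dF=0. \tag{2}$$

Only X and DX occur here. By mollification, (2) holds for every C¹ field X.

**Step 3: a field that vanishes on K.** Take the C¹ field

$$X(x)=\psi(x_1)\,\big(x-g(x_1)\big),\qquad \psi\in C_c^\infty(J).$$

Along the graph, X = 0 and DX v = ψ(v − v₁T/T₁). Thus DX T = 0, and w·DX v = ψ w·v whenever w ⊥ T. Equation (2) becomes ∫ψ dΦ = ∫ψ λ·k ds. Therefore

$$\Phi=\varphi\,ds,\qquad \varphi=\lambda\cdot k .$$

Since |λ| ≤ φ and |k| ≤ 1, it follows that |λ| = φ and λ = φk almost everywhere.

Because Φ is absolutely continuous, k(s) is defined ν-almost everywhere, and

$$\int(1-N\cdot k)\,d\nu=\int(\varphi-\lambda\cdot k)\,ds=0.$$

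So N = k(s) for ν-almost every (s,N). The two middle terms of (2) therefore cancel.

**Step 4: the equation.** Every C¹ function ξ: M → ℝⁿ supported in the graph has the form f(γ₁) with f ∈ C¹_c(J,ℝⁿ). So (2) says that the measure V = (1 − 2φ)T ds − dλ has distributional derivative F. Hence V is a function of bounded variation.

Since φ = |λ| is bounded, λ′ = (1 − 2φ)T − V is bounded. Thus λ and φ are Lipschitz, and k = λ/φ is a locally Lipschitz unit field on {φ > 0}.

Differentiating T·λ = 0 gives T·λ′ = −φ, so V·T = 1 − φ. Finally, L = ‖p‖ = ‖μ‖ + ∫φ ds. This proves Theorem D. ∎

### 3.3. The scalar equation

Put U = {φ > 0} and Z = {φ = 0}. Almost everywhere on Z we have λ′ = 0, so

$$V=T\quad\text{a.e. on }Z. \tag{3}$$

On U write N = k, b = N′ + T and τ = |b|. The vector b is orthogonal to T and N, and τ is the unsigned torsion. Then

$$V=(1-\varphi)T-\varphi'N-\varphi\, b\quad\text{a.e. on }U. \tag{4}$$

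In particular φ′ = −N·V. Differentiating this gives the identity of measures

$$\varphi''+\varphi-1=\varphi\tau^2-N\cdot F\quad\text{on }U. \tag{5}$$

## 4. Force-free arcs and Theorem A

The dichotomy below is the one found, under other hypotheses, in [Su, CFKS, Mo]. We derive it directly from Theorem D.

**Proposition 3.** Let K be critical. Let I be an open arc of a non-circular component, or the whole of such a component, and suppose F vanishes on I. Then I is not the whole component, and one of the following holds.

(i) I is as in case 1 of Theorem B.

(ii) I ⊂ U, the curve is smooth on I, and T and V lie in a fixed 3-dimensional linear subspace H. For some constant c > 0,

$$\varphi^2\tau=c,\qquad \varphi''+\varphi-1=\varphi\tau^2=c^2\varphi^{-3}. \tag{6}$$

*Proof.* The field V is constant on I. Since k∧λ = 0, we have (T∧λ)′ = −T∧V. So the 3-vector V∧T∧λ is constant. Let c be its norm. By (4), c = φ²τ on U ∩ I.

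Suppose c > 0. Then λ never vanishes, and V, T, λ span a fixed 3-space H. The pair (T,λ) solves the smooth system

$$T'=\lambda/|\lambda|,\qquad \lambda'=(1-2|\lambda|)T-V,$$

so it is smooth, and (5) gives (6). If I were a whole component, integrating (6) would give

$$0<\int_I\varphi\tau^2\,ds=\int_I(\varphi-1)\,ds=-V\cdot\int_I T\,ds=0,$$

which is impossible.

Suppose c = 0. Then N′ = −T on U ∩ I, so each connected component of U ∩ I is a unit circular arc. On it, φ = 1 − V·T = 1 + A cos(s − s₁) for some A ≥ 0. If φ vanished at both ends of such an arc, the arc would be longer than π, contrary to Lemma 1(e).

If I were a whole component, it would therefore lie entirely in U or entirely in Z. In the first case it would be circular. In the second, T would be constant by (3). Both are impossible.

So I is an arc, and each connected component of U ∩ I reaches an end of I. Hence Z ∩ I is connected, and it is straight by (3). Lemma 1(e) bounds the lengths of the circular pieces. This is (i). ∎

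**Proof of Theorem A.** By Proposition 3, F is nonzero on each non-circular component. Its total over that component is zero, because F = V′. So F is not concentrated at a single point of the component. It is concentrated on contact points, so there are at least two of them.

Thus K has either a contact or a circular component. In both cases DCSD(K) = 2. ∎

## 5. Proof of Theorem B

Let I be an open arc without contact points in a non-circular component. Then F vanishes on I. By Proposition 3, it remains to show that |I| < 5π in case (ii). (Circular components have total curvature 2π, so they do not affect the last assertion of the theorem.)

Put B = b/τ. Then T, N, B is a Frenet frame in H, with N′ = −T + τB and B′ = −τN. By (4), V·B = −φτ.

**Step 1: competitors.** For η ∈ C_c^∞(I), small in C¹, set

$$T_\eta=\cos\eta\,T+\sin\eta\,B,\qquad \rho_\eta=|T_\eta'|=\sqrt{(\cos\eta-\tau\sin\eta)^2+\eta'^2},$$

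$$E(\eta)=\int_I\rho_\eta T_\eta\,ds\in H .$$

Suppose E(η) = E(0). Replace γ on I by the curve with the same initial point and with velocity ρ_ηT_η. This gives a link K_η that agrees with K outside the convex hull of supp η. Its curvature on I is exactly 1.

We claim that Thi(K_η) ≥ 1 if η is supported in a fixed compact interval I₀ ⊂ I and is sufficiently C¹-small. Otherwise there are η_j → 0 such that K_{η_j} has a doubly critical chord shorter than 2. Each such chord has an end in I₀, since K has no such chord.

By Lemma 1(b),(c), a subsequence of these chords converges to a strut of K with an end in I₀. This strut is not a contact, by hypothesis. It does not span a semicircle, because τ > 0 on I. This proves the claim.

By local minimality, the length of K_η is therefore at least L for all such η.

**Step 2: the constraint is nondegenerate.** The derivative of E at 0 is

$$dE(\eta)=\int_I\eta\,(B-\tau T)\,ds .$$

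We show that it maps onto H. Suppose W ∈ H satisfies W·B = τ W·T on I, and put f = W·T. Then f′ = W·N and (τf)′ = W·B′ = −τf′. So f is a constant multiple of τ^{−1/2}. By (6), f = βφ for a constant β.

We also have f″ = W·N′ = (τ² − 1)f, whereas φ″ = (τ² − 1)φ + 1. Hence β = 0. Then W is orthogonal to T, N and B, so W = 0.

Fix ζ₁, ζ₂, ζ₃ ∈ C_c^∞(I) whose images under dE form a basis of H.

**Step 3: second variation.** Up to terms of third order in (η,η′),

$$\rho_\eta=1-\tau\eta+\tfrac12(\eta'^2-\eta^2),\qquad 1-V\cdot T_\eta=\varphi+\varphi\tau\eta+\tfrac12(1-\varphi)\eta^2 .$$

Multiplying and integrating gives

$$\int_I\rho_\eta\,ds-V\cdot E(\eta)=\int_I\varphi\,ds+\tfrac12Q(\eta)+O(\|\eta\|_{C^1}^3), \tag{7}$$

where

$$Q(\eta)=\int_I(\varphi\eta'^2-q\eta^2)\,ds,\qquad q=2\varphi-1+2\varphi\tau^2 .$$

Let η ∈ C_c^∞(I) satisfy dE(η) = 0. The implicit function theorem gives η_ε = εη + Σx_j(ε)ζ_j with x_j(ε) = O(ε²) and E(η_ε) = E(0). By Step 1 and (7), Q(η) ≥ 0. Mollifying and correcting by the ζ_j extends this as follows:

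$$Q(\eta)\ge0\ \text{ for all compactly supported Lipschitz }\eta\text{ with }dE(\eta)=0. \tag{8}$$

**Step 4: an oscillating Jacobi field.** There is a function y ≢ 0 on I satisfying both

$$y''+(1+3\tau^2)y=0\qquad\text{and}\qquad(\varphi y')'+qy=0. \tag{9}$$

If φ is not constant, take y = φ′. The first equation is the derivative of (6). The second follows from

$$(\varphi y')'=y\,(1-\varphi+\varphi\tau^2)-\varphi(1+3\tau^2)\,y=-qy .$$

If φ is constant, (6) gives q = φ(1 + 3τ²). The two equations then coincide, and any nonzero solution will do.

Since c/φ = φτ ≤ |V|, the function τ is bounded, so y extends in C¹ to the closure of I. As 1 + 3τ² > 1, Sturm comparison shows that every open subinterval of I of length π contains a zero of y. All zeros of y are simple.

**Step 5: conclusion.** Suppose |I| ≥ 5π. Then y has five zeros s₀ < … < s₄ in I. Since dim H = 3, there is a nonzero function

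$$\eta=\sum_{j=1}^4\alpha_j\,y\,\mathbf 1_{[s_{j-1},s_j]}\qquad\text{with}\qquad dE(\eta)=0 .$$

By (9) and integration by parts, Q(η) = 0. So by (8), η minimizes Q on the kernel of dE. Hence, for some W ∈ H,

$$(\varphi\eta')'+q\eta=W\cdot(B-\tau T)$$

in the sense of distributions on I. It follows that η is C¹.

But let j be the first index with α_j ≠ 0. At s_{j−1}, the left derivative of η is 0 and the right derivative is α_j y′(s_{j−1}) ≠ 0. This contradiction proves Theorem B. ∎

**Proof of the Corollary.** Choose m = m(K) contact points at pairwise arc distance at least π. By maximality, every contact point is at arc distance less than π from a chosen one. By Theorem A, every component contains a chosen point. So the chosen points cut K into m arcs.

Remove length π from both ends of one of these arcs. What remains, if anything, has no contact points. By Theorem B, each of the m arcs therefore consists of at most one straight segment together with a remainder of length less than 7π. This gives ∫|k| ds < 7πm.

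Now let n = 3. Each remainder has at most two pieces and length less than 22, so it can be cut into at most 23 arcs of length at most 1. Replace these arcs by their chords. We obtain a polygon P, parametrized by linear interpolation, with at most 24m edges and with |P(s) − γ(s)| ≤ 1/8.

Let γ(r) be the point of K nearest to P(s). Then |γ(r) − γ(s)| ≤ 1/4, so d(r,s) < 0.3 by Lemma 1. Each one-sided derivative of P at s is an average of tangents at points within arc distance 1.3 < π/2 of r. So it has positive inner product with T(r).

Thus P is positively transverse to the normal discs of the unit tube around K, and it projects to each component with degree one. It is therefore a section of the tube, and so it is isotopic to K. A generic projection of P has fewer than (24m)²/2 < (17m)² crossings. ∎

## 6. Proof of Theorem C

Put Δ = ∫(1 − |k|²) ds. Let μ₁ be the projection of μ to the first factor M. The idea is to integrate (5), which is dual to Durumeric's variation of γ along N in [D3], and to control the contact term by Lemma 1(d).

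**Lemma 4.** We have ‖μ‖ ≤ 2Δ. Moreover, there is a measure ω ≥ 0 on M such that

$$\|\omega\|\le2\Delta,\qquad |\varphi''+\varphi-1|\le\omega,\qquad \mathbf 1_U\,\varphi\tau^2\,ds\le\omega .$$

*Proof.* First, φ″ is a finite measure. Indeed, λ″ is a finite measure by Theorem D. Locally choose h with h″ = |λ″|. Then φ + h = sup_{|e|=1}(e·λ + h) is convex.

Second, the restriction of φ″ to Z is nonnegative. For smooth ψ ≥ 0,

$$\int\psi\,e^{-\varphi/\varepsilon}\,d(\varphi')=\int\Big(\frac{\psi\,\varphi'^2}{\varepsilon}-\psi'\varphi'\Big)e^{-\varphi/\varepsilon}ds\ \ge\ -\int\psi'\varphi'e^{-\varphi/\varepsilon}ds .$$

As ε ↓ 0, the left side tends to ∫_Z ψ d(φ′). The right side tends to 0, because φ′ = 0 almost everywhere on Z.

By (5), we can thus write φ″ + φ − 1 = ω₁ − ω₂ with the nonnegative measures

$$\omega_1=\varphi''|_Z+\mathbf 1_U\varphi\tau^2ds+(N\cdot F)^-|_U,\qquad \omega_2=(N\cdot F)^+|_U+\mathbf 1_Z\,ds .$$

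By Lemma 1(d), (N·F)⁺ ≤ ½μ₁ on U.

By (3), at almost every point of Z the vector k equals the density of the absolutely continuous part of F = V′. Choose a Borel set Z′ ⊂ Z of full Lebesgue measure on which T is differentiable and the singular part of F vanishes. Lemma 1(d) gives

$$\int_Z|k|^2ds=\int_{Z'}k\cdot dF\le\tfrac12\mu_1(Z).$$

Since |k| = 1 on U, we have |Z| = Δ + ∫_Z|k|² ds. Therefore ‖ω₂‖ ≤ Δ + ½‖μ‖.

By Theorem D(3), ‖ω₁‖ − ‖ω₂‖ = ∫(φ − 1) ds = −‖μ‖. Hence

$$0\le\|\omega_1\|\le\Delta-\tfrac12\|\mu\| .$$

Take ω = ω₁ + ω₂. ∎

If Δ = 0, then μ = 0, and Theorem A shows that every component is circular. This is the first assertion of Theorem C.

For the second, fix a component of length at least 3π, and lift γ, φ and ω periodically to ℝ.

**Lemma 5.** Every closed interval I of length 11π/3 has ω(I) > 1/8.

*Proof.* Suppose ω(I) ≤ 1/8. Let σ be the measure φ″ + φ − 1, and put

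$$h(s)=\tfrac12\int_I\sin|s-r|\,d\sigma(r).$$

Then h″ + h = σ in the interior of I, and |h| ≤ 1/16. So on I,

$$\varphi=1+A\cos(s-s_1)+h$$

for some A ≥ 0 and some s₁. Since φ ≥ 0 and |I| > 2π, we have A ≤ 17/16.

Let θ = 5π/6. As |I| = 2π + 2θ, we can change s₁ by a multiple of 2π so that [s₁ − θ, s₁ + θ] ⊂ I. Translate so that s₁ = 0, and put

$$w(s)=1-\cos(\theta-|s|).$$

For |s| ≤ π/2 we have φ ≥ 15/16. For π/2 ≤ |s| ≤ θ, put t = θ − |s| ∈ [0,π/3]. Then

$$\varphi(s)\ge\tfrac{15}{16}-\tfrac{17}{16}\cos\big(t+\tfrac\pi6\big)>1-\cos t=w(s).$$

The strict inequality holds at t = 0 because 30 > 17√3, and the difference of its two sides increases on [0,π/3]. Thus [−θ,θ] ⊂ U, and

$$\int_{-\theta}^{\theta}\frac{w^2}{\varphi}\,ds\le\frac{16}{15}\int_{-\theta}^\theta w^2ds+2\int_0^{\pi/3}(1-\cos t)\,dt=\frac{16}{15}\Big(\frac{5\pi}2-2-\frac{\sqrt3}4\Big)+\frac{2\pi}3-\sqrt3<7 .$$

On [−θ,θ] we have γ‴ + γ′ = b. Let γ₀ be the osculating unit circle at s = 0. It solves the homogeneous equation with the same initial data, and its chord from −θ to θ has length 2 sin θ = 1. Variation of constants, whose kernel is 1 − cos, and the Cauchy–Schwarz inequality give

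$$|\gamma(\theta)-\gamma(-\theta)|\le1+\int_{-\theta}^{\theta}w\tau\,ds\le1+\Big(\int_{-\theta}^\theta\frac{w^2}{\varphi}\,ds\Big)^{1/2}\omega(I)^{1/2}\le1+\sqrt{7/8}<2 .$$

The component has length at least 3π, so these two points are at arc distance at least π. This contradicts Lemma 1(c). ∎

Average Lemma 5 over all translates of I. A component of length L_i ≥ 3π then has ω-mass at least 3L_i/(88π). By Lemma 4,

$$\Delta\ge\tfrac12\|\omega\|\ge\frac{3L^*}{176\pi}\ge\frac{L^*}{200}.$$

This proves Theorem C. ∎
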